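\documentclass[10pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\allowdisplaybreaks

\renewcommand\AA{\mathbb{A}}
\newcommand\CC{\mathbb{C}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\G{\mathsf{G}}
\newcommand\GL{\mathsf{GL}}
\newcommand\M{\mathsf{M}}
\newcommand\cC{\mathcal{C}}
\newcommand\cG{\mathcal{G}}
\newcommand\cN{\mathcal{N}}
\newcommand\cX{\mathcal{X}}
\newcommand\rmd{\,\mathrm{d}}
\newcommand\rme{\mathrm{e}}
\newcommand\rmi{\mathrm{i}}
\newcommand\triv{\mathbf{1}}
\newcommand\bs{\backslash}
\newcommand\el{\mathrm{ell}}
\newcommand\Kl{\mathrm{Kl}}
\renewcommand\Re{\operatorname{Re}}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\vol{vol}
\DeclareMathOperator\orb{orb}
\DeclareMathOperator\res{res}
\DeclareMathOperator\sgn{sgn}
\newcommand\leg[2]{\genfrac{(}{)}{}{}{#1}{#2}}

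\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Beyond endoscopy with ramification: a short proof]{Beyond endoscopy for $\GL_2$ over $\QQ$ with ramification: Poisson summation without Shalika germs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Extending work of Altu\u{g}, Cheng showed that the $1$-dimensional representations and an Eisenstein term can be extracted from the elliptic part of the trace formula for $\GL_2$ over $\QQ$, with arbitrary ramification at a finite set of places containing $2$. We give a short proof of this theorem. Every local orbital integral is written as an integral over the first column of a matrix. Together with the invariance of a $p$-adic test function under $X\mapsto\alpha+\beta X$ for $(\alpha,\beta)$ near $(0,1)$, this removes the need for Shalika germs, lattice counts and computations on individual tori. The Kloosterman-type series is evaluated by solving one linear congruence.
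\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Langlands' \emph{Beyond Endoscopy} \cite{Lan04} seeks to recognize functorial transfers through the poles of their $L$-functions. In the form suggested by Sarnak \cite{Sar01}, one applies the trace formula to test functions $f^n$ that pick out the $n^{\mathrm{th}}$ Dirichlet coefficient, and then averages over $n$. The nontempered representations dominate such an average, so their contribution must first be located on the geometric side and removed. Frenkel, Langlands and Ng\^o \cite{FLN10} proposed to find it as the zero frequency of a Poisson summation over characteristic polynomials.

Altu\u{g} \cite{Alt15} achieved this for $\G=\GL_2$ over $\QQ$ without ramification, using an approximate functional equation to smooth the summand. Cheng \cite{Che25} then allowed ramification, and that theorem is our subject. Altu\u{g}'s method has also been carried over to totally real fields \cite{EELKW24} and to $\GL_3$ \cite{DE26a,DE26b,Lee26}. Two other treatments of $\GL_2$ lead to identities different from the one below: Wong \cite{Won25} works adelically without an approximate functional equation, and Warade \cite{War26} uses the Jacquet--Zagier method in level one.

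\subsection{The main result and proof strategy}
Let $S=\{\infty,q_1,\dots,q_r\}$ with $2\in S$, and let $n$ be a positive integer prime to every $q_i$. Let $Z_+\subset\G(\RR)$ be the group of positive scalars. The test function $f^n=\bigotimes'_vf_v$ has the following components.
\begin{itemize}
\item For $p\notin S$, $f_p=p^{-v_p(n)/2}\triv_{\cX_p}$, where $\cX_p=\{X\in\M_2(\ZZ_p)\mid v_p(\det X)=v_p(n)\}$.
\item For $p\in S$, $f_p$ is any element of $C_c^\infty(\G(\QQ_p))$.
\item $f_\infty\in C^\infty(Z_+\bs\G(\RR))$ has orbital integrals of compact support modulo $Z_+$.
\end{itemize}
The function $f_\infty$ itself need not have compact support. As in \cite{Alt15,Che25}, its orbital integrals are understood to have the usual regularity; see \eqref{eq:real} and Remark \ref{rem:real}.

Let $\xi_0$ be the representation of $\G(\AA)$ unitarily induced from the trivial character of the Borel subgroup. We identify a character $\mu$ of $\RR_{>0}\QQ^\times\bs\AA^\times$ with $\mu\circ\det$.

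\begin{theorem}[Cheng {\cite[Theorems 1.2 and 8.10]{Che25}}]\label{thm:main}
The elliptic part of the trace formula satisfies
\[
I_\el(f^n)=\sum_\mu\Tr(\mu(f^n))-\frac12\sum_\mu\Tr((\xi_0\otimes\mu)(f^n))-\Sigma(\square)+\Sigma(0)+\Sigma(\xi\neq0).
\]
The last three terms are written out in Theorem \ref{thm:final}.
\end{theorem}

Our proof has four steps.
\begin{itemize}
\item \textbf{Elementary computation.} A matrix with given characteristic polynomial is generically determined by its first column $(a,c)$, and the invariant measure on its conjugacy class is $\mathrm{d}a\rmd c/|c|$. This formula holds at every place and for every torus. Outside $S$ it turns the orbital integral into a count of roots of a quadratic congruence.
\item \textbf{Poisson summation.} At $p\in S$ we do not determine the singularities of the orbital integral. Since $\gamma$ and $\alpha+\beta\gamma$ have the same centralizer, the orbital integral does not change when the trace moves by a small multiple of the discriminant. A single translation then bounds the Fourier transform.
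\item \textbf{Isolation of special terms.} The zero frequency is an average over the trace $T$. The congruence $a^2-Ta+N\equiv0$ is linear in $T$, so the average is immediate, and a contour shift produces two main terms.
\item \textbf{Computation of special terms.} The coordinates of the first step and one Fourier inversion identify both main terms with traces.
\end{itemize}
The table shows what is replaced.
\begin{center}\small
\begin{tabular}{|p{3.6cm}|p{6.6cm}|p{2.4cm}|}
\hline
\textbf{Task}&\textbf{In \cite{Che25}}&\textbf{Here}\\ \hline
Orbital integrals, $p\notin S$&Lattice counts for split, inert and ramified tori (Appendix A)&Corollary \ref{cor:unram}\\ \hline
Orbital integrals, $p\in S$&Shalika germs, computed from Iwahori orbital integrals (Section 2.2, Appendix A)&Lemma \ref{lem:ram}\\ \hline
Convergence of dual sum&Germ formulas on $p$-adic shells (Appendix B.2)&Lemma \ref{lem:decay}\\ \hline
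Kloosterman-type series&Local sums quoted from \cite[Lemmas 5.2, 5.3]{Alt15}&Proposition \ref{prop:D}\\ \hline
The two sums of traces&Six local and two global computations (Sections 7, 8)&Theorem \ref{thm:traces}\\ \hline
\end{tabular}
\end{center}
No lemma of \cite{Alt15} or \cite{Che25} is used. The results we quote are classical: the class number formula, the functional equation and polynomial growth of Dirichlet $L$-functions, the bound for $1/\zeta$ on $\Re s\geq1$, adelic Poisson summation, and the character of a principal series. We also obtain the absolute convergence of $\Sigma(\xi\ne0)$ as a multiple series.

Several ideas are borrowed. The smoothing by an approximate functional equation and the contour shifts of Section \ref{sec:isolation}, which are built into the statement, are Altu\u{g}'s. Summation on $\prod_{v\in S}\QQ_v$ and Fourier inversion over $\mu$ come from \cite{Che25}. Proposition \ref{prop:column} is an explicit form of the comparison between quotient and geometric measures in \cite{FLN10,Gor22}, also used in \cite{Won25}; its coordinates are those of the unfolding in \cite{Zag77,JZ87}. Lemma \ref{lem:zagier} and \eqref{eq:fe} are due to Zagier \cite[Proposition 3]{Zag77}, and we reprove them. Averaging the number of roots over the trace is familiar from the prime geodesic theorem \cite[Section 2]{SY13}, and Deng and Espinosa \cite{DE26b} have likewise replaced a case analysis by a uniform evaluation of the Kloosterman series for $\GL_3$. What we add is the argument of Lemmas \ref{lem:ram} and \ref{lem:decay}, and the observation that these tools suffice for the whole theorem.

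\subsection{Notations}
\begin{itemize}
\item $v$ is a place of $\QQ$ and $p$ is a prime. In a formula stated for all places, $p=v$ if $v$ is finite, and $p^{-1}$ is read as $0$ if $v=\infty$. Additive measures are Lebesgue measure on $\RR$ and give $\ZZ_p$ volume $1$.
\item $\QQ_S=\prod_{v\in S}\QQ_v$, $\ZZ^S=\ZZ[1/(q_1\cdots q_r)]$ and $\widehat\ZZ^S=\prod_{p\notin S}\ZZ_p$. The set of positive integers prime to $q_1\cdots q_r$ is $\ZZ_{(S)}^{>0}$. The indices $k,f$ always run over this set.
\item $\cN=\{\pm nq^\nu\mid\nu\in\ZZ^r\}$, where $q^\nu=\prod_iq_i^{\nu_i}$, and $\sigma_s(n)=\sum_{d\mid n}d^s$.
\item $\zeta^S(s)$ and $L^S(s,\chi)$ are Euler products over $p\notin S$, analytically continued.
\item $\rme_\infty(x)=\rme^{2\pi\rmi x}$ and $\rme_p(x)=\rme^{-2\pi\rmi\langle x\rangle_p}$, with $\langle x\rangle_p$ the $p$-adic fractional part. Thus $\prod_v\rme_v$ is trivial on $\QQ$. We put $\rme_S=\prod_{v\in S}\rme_v$ and $\widehat\Psi(\eta)=\int_{\QQ_S}\Psi(T)\rme_S(-T\eta)\rmd T$.
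\item $(\sigma)$ is the line $\Re s=\sigma$, oriented upwards.
\end{itemize}

\section{Elementary computations}

\subsection{Elliptic part of the trace formula}
Let $\gamma\in\G(\QQ_v)$ have characteristic polynomial $P(X)=X^2-TX+N$ and discriminant $\delta=T^2-4N\neq0$. Its centralizer is $E^\times$, where $E=\QQ_v[\gamma]$. We call $\gamma$ \emph{split} if $E\cong\QQ_v^2$. For $v=p$ put $\epsilon_p=1,-1,0$ according as $E$ is split, an unramified field or a ramified field.

Choose $\omega\in E$ so that $\ZZ_p+\ZZ_p\omega$ is the maximal order if $v=p$, and take $\omega=(1,0)\in\RR^2$ or $\omega=\rmi/2\in\CC$ if $v=\infty$. Write
\[
\gamma=u+w\omega\quad(u,w\in\QQ_v),\qquad|\delta|'_v:=|w|_v^2.
\]
This is the modified norm of \cite{Che25}. As $\delta=w^2(\omega-\bar\omega)^2$, we have $|\delta|_v'\asymp_v|\delta|_v$, with equality if $v=\infty$ or $\gamma$ is split. The Haar measures on $\G(\QQ_v)$ and on $E^\times\ni t=t_1+t_2\omega$ are
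\begin{equation}\label{eq:haar}
\mathrm{d}g=\frac{1}{(1-p^{-1})(1-p^{-2})}\frac{\prod_{i,j}\mathrm{d}g_{ij}}{|\det g|_v^2},\qquad
\mathrm{d}^\times t=\frac{1}{(1-p^{-1})(1-\epsilon_pp^{-1})}\frac{\mathrm{d}t_1\rmd t_2}{|\det t|_v}.
\end{equation}
At a prime they give volume $1$ to the maximal compact subgroups, and on the real tori they are $\mathrm{d}x\rmd y/|xy|$ and $2\rmd x\rmd y/(x^2+y^2)$. We give $Z_+$ the measure $\mathrm{d}z/z$. These are the normalizations of \cite{Che25}. (Any Haar measure on $\G(\RR)$ is allowed there, but each term of the theorem is proportional to it.)

By definition,
\[
I_\el(f^n)=\sum_\gamma\vol(\gamma)\prod_v\orb(f_v;\gamma),\qquad\orb(f_v;\gamma)=\int_{\G_\gamma(\QQ_v)\bs\G(\QQ_v)}f_v(g^{-1}\gamma g)\rmd g.
\]
Here $\gamma$ runs over the conjugacy classes of $\G(\QQ)$ with irreducible $P$, that is, over the pairs $(T,N)\in\QQ\times\QQ^\times$ with $\delta$ not a square. If $D$ is the discriminant of the field $\QQ[\gamma]$, then
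\begin{equation}\label{eq:vol}
\vol(\gamma):=\vol(Z_+\G_\gamma(\QQ)\bs\G_\gamma(\AA))=2\sqrt{|D|}\,L(1,\chi_D).
\end{equation}
Indeed, with our measures the norm one id\`ele classes have volume $\sqrt{|D|}L(1,\chi_D)$, by \cite[Theorem 4.3.2]{Tat67} and the class number formula. The factor $2$ appears because $z\in Z_+$ has id\`ele norm $z^2$.

Let $\phi_v=|\det|_v^{-1/2}f_v$, extended by zero to $\M_2(\QQ_v)$. The normalized orbital integral is
\begin{equation}\label{eq:theta}
\theta_v(\gamma)=\theta_v(T,N):=\frac{|w|_v}{1-\epsilon_pp^{-1}}\orb(\phi_v;\gamma).
\end{equation}
For $T\in\QQ_S$ and $N\in\QQ_S^\times$ we put $\theta(T,N)=\prod_{v\in S}\theta_v(T_v,N_v)$.

Invariance under $Z_+$ gives $\theta_\infty(T,N)=\theta_\infty^{\sgn N}(T/(2\sqrt{|N|}))$ for two compactly supported functions $\theta_\infty^\pm$. The papers \cite{Alt15,Che25} work throughout with Shelstad's expansion \cite{She79}
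\[
\theta_\infty^\pm(x)=2|x^2\mp1|^{1/2}g_1^\pm(x)+g_2^\pm(x),
\]
where the $g_i^\pm$ are smooth up to the boundary on each side of $x^2=\pm1$. From this convention on $f_\infty$ we retain only that $\theta_\infty^\pm$ is smooth where $x^2\mp1\neq0$, with
\begin{equation}\label{eq:real}
(\mathrm{d}/\mathrm{d}x)^j\theta_\infty^\pm(x)\ll|x^2\mp1|^{-j}\qquad(j=0,1,2).
\end{equation}

\subsection{Local computation}
In this subsection $|\cdot|=|\cdot|_v$. For $c\neq0$, the only matrix with characteristic polynomial $P$ and first column $(a,c)$ is
\[
X_{a,c}=\begin{pmatrix}a&-P(a)/c\\c&T-a\end{pmatrix}.
\]

\begin{proposition}\label{prop:column}
At every place $v$, and for all $(T,N)\in\QQ_v\times\QQ_v^\times$ with $\delta\ne0$,
\[
\theta_v(T,N)=\frac1{1-p^{-2}}\iint_{\QQ_v\times\QQ_v^\times}\phi_v(X_{a,c})\frac{\mathrm{d}a\rmd c}{|c|}.
\]
\end{proposition}

\begin{proof}
Identify $\QQ_v^2$ with $E$ by the basis $1,\omega$. After conjugation, $\gamma$ acts by multiplication, and the columns of $g\in\G(\QQ_v)$ are a basis $g_1,g_2$ of $E$. Discard the $E^\times$-stable null set where $g_1\notin E^\times$. Then, uniquely,
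\[
g_1=t,\qquad g_2=t\,\frac{\gamma-a}{c}\qquad(t\in E^\times,\ a\in\QQ_v,\ c\in\QQ_v^\times).
\]
Left multiplication by $E^\times$ changes only $t$. Since $\gamma g_1=ag_1+cg_2$, we have $g^{-1}\gamma g=X_{a,c}$.

The element $(\gamma-a)/c$ has coordinates $((u-a)/c,\,w/c)$. Hence $\det g=(w/c)\det t$ and, for fixed $t$, $\mathrm{d}g_2=|\det t|\,|w|\,|c|^{-3}\rmd a\rmd c$. Substituting in \eqref{eq:haar} gives
\[
\mathrm{d}g=\mathrm{d}^\times t\cdot\frac{1-\epsilon_pp^{-1}}{(1-p^{-2})|w|}\,\frac{\mathrm{d}a\rmd c}{|c|}.
\]
The second factor is therefore the quotient measure, and we conclude by \eqref{eq:theta}.
\end{proof}

For odd $m$, let $\rho_\delta(m)$ be the number of square roots of $\delta$ modulo $m$. Completing the square, it is also the number of roots of $P$ modulo $m$.

\begin{corollary}\label{cor:unram}
Let $p\notin S$. Then $\theta_p(T,N)=0$ unless $T\in\ZZ_p$ and $v_p(N)=v_p(n)$, in which case
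\[
\theta_p(T,N)=\frac1{1+p^{-1}}\sum_{j\geq0}\frac{\rho_\delta(p^j)}{p^j}.
\]
\end{corollary}

\begin{proof}
Here $\phi_p=\triv_{\cX_p}$, which forces the conditions on $T$ and $N$. Under them, $X_{a,c}\in\cX_p$ means that $a,c\in\ZZ_p$ and $c\mid P(a)$. The set $v_p(c)=j$ has measure $1-p^{-1}$ for $\mathrm{d}c/|c|$, and the corresponding $a$ have measure $\rho_\delta(p^j)p^{-j}$.
\end{proof}

The next lemma contains all that we need at the ramified primes, including $2$.

\begin{lemma}\label{lem:ram}
Let $p\in S$.
\begin{enumerate}
\item $\theta_p$ is bounded, and vanishes outside a compact subset of $\QQ_p\times\QQ_p^\times$.
\item If $(\alpha,\beta)\in\QQ_p^2$ is close enough to $(0,1)$, independently of $\gamma$, then $\theta_p$, $\epsilon_p$ and $|\delta|'_p$ take the same values at $\gamma$ and at $\alpha+\beta\gamma$, provided the latter is invertible.
\item Fix $N$ and a compact set $B\subset\QQ_p$. There is $c_0>0$ such that $\theta_p$, $\epsilon_p$ and $|\delta|'_p$ take the same values at $(T,N)$ and $(T+h,N)$ whenever $T\in B$ and $0<|h|\leq c_0|T^2-4N|$.
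\end{enumerate}
\end{lemma}

\begin{proof}
(1) The support of $f_p$ has compact image under $(\Tr,\det)$. Let $R$ bound the entries of the matrices in this support. In Proposition \ref{prop:column} only $|c|\leq R$ and $|P(a)|\leq R|c|$ contribute. Then $a$ lies within $\sqrt{R|c|}$ of one of the two roots of $P$ in $\overline\QQ_p$, hence in a set of measure $O(|c|^{1/2})$. Thus $\theta_p\ll\int_{|c|\leq R}|c|^{-1/2}\rmd c<\infty$.

(2) Choose $l\geq1$ so that $\phi_p$ is supported in $p^{-l}\M_2(\ZZ_p)$ and invariant under translation by $p^l\M_2(\ZZ_p)$. For $\alpha,\beta-1\in p^{2l}\ZZ_p$ we then have $\phi_p(\alpha+\beta X)=\phi_p(X)$ for all $X$. The elements $\gamma$ and $\alpha+\beta\gamma$ have the same $E$ and the same $|w|$, and $g^{-1}(\alpha+\beta\gamma)g=\alpha+\beta g^{-1}\gamma g$. So nothing in \eqref{eq:theta} changes.

(3) The ratio of the two discriminants is $1+h(2T+h)/\delta=1+O(c_0)$. For small $c_0$ it equals $\beta^2$ with $\beta=1+O(c_0)$. Put $\alpha=(T+h-\beta T)/2=O(c_0)$. Then $\alpha+\beta\gamma$ has trace $T+h$ and discriminant $(T+h)^2-4N$, hence determinant $N$. Now apply (2).
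\end{proof}

\begin{remark}\label{rem:real}
This remark concerns \eqref{eq:real} and is not used later. If $f_\infty$ has compact support modulo $Z_+$, the proof above also yields \eqref{eq:real}. Indeed,
\[
\theta_\infty(\alpha+\beta\gamma)=|\beta|\iint\phi_\infty(\alpha+\beta X_{a,c})\frac{\mathrm{d}a\rmd c}{|c|}.
\]
For fixed $N$, the derivatives in $(\alpha,\beta)$ at $(0,1)$ are bounded as in (1), and the functions $\alpha(h),\beta(h)$ of (3) have $j^{\mathrm{th}}$ derivatives $O(|\delta|^{-j})$ at $h=0$.

Without compact support, some such convention is necessary. Take $u_j\in C_c^\infty((-1,1))$ with $\sum_{j\geq1}|u_j|\leq2$ and $\sum_{j\ge1}u_j=\triv_{\{0\}}$. Take smooth $b_j(a,c)\geq0$ supported in $[0,1]\times[j,j+1]$, of mass $1$ for $\mathrm{d}a\rmd c/|c|$. Let $f_\infty(g)=\sum_ju_j(\Tr g)b_j(g_{11},g_{21})$ for $\det g=1$, and $f_\infty(g)=0$ for $\det g<0$. This function is smooth and integrable, but $\theta_\infty^+=\triv_{\{0\}}$. With $f_p=\triv_{\G(\ZZ_p)}$ for all $p$, the left side of Theorem \ref{thm:main} would be positive and the right side zero.
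\end{remark}

\subsection{Global computation}
For $\delta\in\widehat\ZZ^S$, let $\lambda_{k,f}(\delta)$ be the Jacobi symbol $\leg{\delta/f^2}{k}$ if $f^2\mid\delta$, and $0$ otherwise. It depends only on $\delta$ modulo $kf^2$. The partial Zagier $L$-function is
\[
L^S(s,\delta)=\sum_{k,f}\frac{\lambda_{k,f}(\delta)}{k^sf^{2s-1}}\qquad(\Re s>1).
\]

\begin{lemma}\label{lem:zagier}
If no component of $\delta$ is zero, then $L^S(s,\delta)=\prod_{p\notin S}L_p(s,\delta)$. With $Y=p^{1/2-s}$ and $l=\lfloor v_p(\delta)/2\rfloor$, the local factor is given for $\Re s>0$ by
\[
L_p(s,\delta)=\sum_{0\leq j<l}Y^{2j}+\frac{Y^{2l}}{1-\epsilon_pp^{-s}}=\frac1{1+p^{-s}}\sum_{j\geq0}\frac{\rho_\delta(p^j)}{p^{js}}.
\]
\end{lemma}

\begin{proof}
The coefficient $\lambda_{k,f}(\delta)$ is multiplicative in the pair $(k,f)$, and $\epsilon_p=\leg{\delta/p^{2l}}{p}$ as $p$ is odd. Summing over $f=p^j$ gives the first expression.

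If $l=0$, the last sum is $1+2p^{-s}/(1-p^{-s})$, $1$ or $1+p^{-s}$ for $\epsilon_p=1,-1,0$, so the two expressions agree. Both satisfy the recursion $L_p(s,p^2\delta)=1+Y^2L_p(s,\delta)$. For the second, this is because $\rho_{p^2\delta}(1)=\rho_{p^2\delta}(p)=1$ and $\rho_{p^2\delta}(p^{j+2})=p\rho_\delta(p^j)$.
\end{proof}

Let $\delta\in\ZZ^S$ be a nonsquare, and write $\delta=w^2D$ with $D$ a fundamental discriminant and $w\in\QQ^\times$. Then $\epsilon_p=\chi_D(p)$ and $|\delta|'_p=|w|_p^2$ for all $p$, so that $\prod_v|\delta|_v'=|D|$. By the lemma,
\begin{equation}\label{eq:Q}
\begin{gathered}
L^S(s,\delta)=L^S(s,\chi_D)\prod_{p\notin S}Q_p(s),\\
Q_p(s):=(1-\epsilon_pp^{-s})L_p(s,\delta)=\sum_{j=0}^lY^{2j}-\frac{\epsilon_p}{\sqrt p}\sum_{j=0}^{l-1}Y^{2j+1}.
\end{gathered}
\end{equation}
Almost all $Q_p$ equal $1$. Hence $L^S(s,\delta)$ is entire, of polynomial growth in vertical strips.

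\begin{theorem}\label{thm:elliptic}
The elliptic part is the finite sum
\[
I_\el(f^n)=2\sum_{N\in\cN}\ \sum_{\substack{T\in\ZZ^S\\T^2-4N\neq\square}}\theta(T,N)L^S(1,T^2-4N).
\]
\end{theorem}

\begin{proof}
By Corollary \ref{cor:unram}, only $T\in\ZZ^S$ and $N\in\cN$ contribute. By \eqref{eq:vol}, \eqref{eq:theta} and the identities $\prod_v|N|_v=1$ and $\prod_v|\delta|'_v=|D|$, the contribution of $(T,N)$ is
\[
2L(1,\chi_D)\,\theta_\infty(T,N)\prod_p(1-\epsilon_pp^{-1})\theta_p(T,N).
\]
For $p\notin S$ we have $\theta_p(T,N)=L_p(1,\delta)$, by Corollary \ref{cor:unram} and Lemma \ref{lem:zagier}. So \eqref{eq:Q} turns this into $2\theta(T,N)L^S(1,\delta)$. By Lemma \ref{lem:ram}(1) only finitely many $N$ occur. For each of them $T$ lies in a compact subset of $\QQ_S$, in which $\ZZ^S$ is discrete and closed.
\end{proof}

\section{Approximate functional equation}

Let $N\in\cN$ and $T\in\QQ_S$, and put $\delta_v=T_v^2-4N$. We call $T$ \emph{regular} if $\delta_v\neq0$ for all $v\in S$. In that case let $\iota=0$ or $1$ according as $\delta_\infty>0$ or $\delta_\infty<0$, and set
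\[
\Delta=\prod_{v\in S}|\delta_v|'_v,\qquad
\cG(s)=\pi^{1/2-s}\frac{\Gamma(\frac{\iota+s}2)}{\Gamma(\frac{\iota+1-s}2)}\prod_{p\in S}\frac{1-\epsilon_pp^{s-1}}{1-\epsilon_pp^{-s}}.
\]
As $T$ varies, only finitely many functions $\cG$ arise. They are holomorphic for $\Re s>0$, of polynomial growth in closed vertical strips there, and $\cG(1/2)=1$.

Suppose that $T\in\ZZ^S$ and $\delta$ is not a square. The functional equation of $L(s,\chi_D)$ reads $L^S(1-s,\chi_D)=|D|^{s-1/2}\cG(s)L^S(s,\chi_D)$. The polynomial in \eqref{eq:Q} is palindromic of degree $2l$ in $Y$, so $Q_p(1-s)=p^{2l(s-1/2)}Q_p(s)$. Since $p^{2l}=1/|\delta|_p'$ and $\prod_v|\delta|_v'=|D|$, we obtain
\begin{equation}\label{eq:fe}
L^S(1-s,\delta)=\Delta^{s-1/2}\cG(s)L^S(s,\delta).
\end{equation}

The cutoff function of \cite{Alt15,Che25} is
\[
F(x)=\frac1{2K_0(2)}\int_x^\infty\rme^{-t-1/t}\frac{\mathrm{d}t}t,\qquad\text{where}\quad2K_0(2)=\int_0^\infty\rme^{-t-1/t}\frac{\mathrm{d}t}t.
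\]
Integrating by parts, its Mellin transform satisfies $2K_0(2)\,s\widetilde F(s)=\int_\RR\rme^{su-2\cosh u}\rmd u$. So $\widetilde F$ is odd, and its only pole is a simple one at $0$ with residue $1$. It decays rapidly in vertical strips, since the last integral is the Fourier transform of a Schwartz function.

Fix $0<\vartheta<1$, and let $V(x)=\frac1{2\pi\rmi}\int_{(2)}\widetilde F(s)\cG(s)x^{-s}\rmd s$. For $m\geq1$ and regular $T$ define the weight
\begin{equation}\label{eq:W}
\begin{split}
W_m(T,N)&=F\Bigl(\frac m{\Delta^\vartheta}\Bigr)+\frac m{\sqrt\Delta}V\Bigl(\frac m{\Delta^{1-\vartheta}}\Bigr)\\
&=\frac1{2\pi\rmi}\int_{(\sigma)}\widetilde F(s)\Bigl[\Delta^{\vartheta s}m^{-s}+\cG(s)\Delta^{(1-\vartheta)s-1/2}m^{1-s}\Bigr]\rmd s,
\end{split}
\end{equation}
where $\sigma>0$ is arbitrary. Taking $\sigma$ large shows that $W_m\to0$ as $\Delta\to0$. At nonregular $T$ we accordingly give $\Delta$ and $\theta W_m$ the value $0$.

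If the numbers $a_{k,f}$ are bounded and $\Lambda(s)=\sum_{k,f}a_{k,f}k^{-s}f^{1-2s}$, summing under the integral sign gives
\begin{equation}\label{eq:mellin}
\sum_{k,f}\frac{a_{k,f}}{kf}W_{kf^2}(T,N)=\frac1{2\pi\rmi}\int_{(2)}\widetilde F(s)\Bigl[\Delta^{\vartheta s}\Lambda(1+s)+\cG(s)\Delta^{(1-\vartheta)s-1/2}\Lambda(s)\Bigr]\rmd s.
\end{equation}
We use this identity now, and again in Section \ref{sec:isolation}.

\begin{proposition}\label{prop:afe}
If $T\in\ZZ^S$ and $\delta=T^2-4N$ is not a square, then
\[
L^S(1,\delta)=\sum_{k,f}\frac{\lambda_{k,f}(\delta)}{kf}W_{kf^2}(T,N).
\]
\end{proposition}

\begin{proof}
Take $\Lambda(s)=L^S(s,\delta)$ in \eqref{eq:mellin}. By \eqref{eq:fe} the bracket is the even entire function $\Delta^{\vartheta s}\Lambda(1+s)+\Delta^{-\vartheta s}\Lambda(1-s)$. So the integrand is odd, and its integrals over $(2)$ and $(-2)$ are opposite. The right side of \eqref{eq:mellin} is therefore half the residue at $0$, namely $\Lambda(1)$.
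\end{proof}

\section{Poisson summation}

Put $\Psi_{m,N}(T)=\theta(T,N)W_m(T,N)$ for $T\in\QQ_S$.

\begin{lemma}\label{lem:decay}
Fix $N\in\cN$. For $m\in\ZZ_{(S)}^{>0}$, the function $\Psi=\Psi_{m,N}$ is continuous with compact support, and for every $A>0$,
\[
\sup|\Psi|\ll m^{-A},\qquad\sum_{\xi\in\ZZ^S}|\widehat\Psi(\xi/m)|\ll m^{-A}.
\]
The implied constants do not depend on $m$.
\end{lemma}

\begin{proof}
Choose a product $\Omega$ of a compact interval and balls $p^{-l}\ZZ_p$, $l\geq0$, containing the support of $\theta(\cdot,N)$ in its interior. On $\Omega$ we have $\Delta\ll|\delta_v|_v\ll1$ for every $v\in S$. Let $\partial=\partial/\partial T_\infty$ and $j\in\{0,1,2\}$.

At regular points of $\Omega$, \eqref{eq:real} and Lemma \ref{lem:ram}(1) give $\partial^j\theta\ll|\delta_\infty|^{-j}$. Differentiating \eqref{eq:W} with $\sigma$ large gives $\partial^jW_m\ll|\delta_\infty|^{-j}(\Delta/m)^{A+2}$. Hence
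\begin{equation}\label{eq:flat}
\partial^j\Psi(T)\ll(\Delta/m)^A.
\end{equation}
In particular these derivatives tend to $0$ at the nonregular points. So $\Psi$ is continuous, it is $C^2$ in $T_\infty$, and \eqref{eq:flat} holds everywhere.

Let $p\in S$, and translate the $p$-component of $T\in\Omega$ by a nonzero $h\in\ZZ_p$; this preserves $\Omega$. If $|h|_p\leq c_0|\delta_p|_p$, then $\Psi(T+h)=\Psi(T)$ for all $T_\infty$, by Lemma \ref{lem:ram}(3). Otherwise $|\delta_p|_p$, and with it $\Delta$, is $O(|h|_p)$ at both $T$ and $T+h$, and we use \eqref{eq:flat}. In either case
\[
\partial^j\Psi(T+h)-\partial^j\Psi(T)\ll(|h|_p/m)^A.
\]
Taking Fourier transforms for $j=0$ and $j=2$, we get
\[
|\rme_p(h\eta_p)-1|\,(1+\eta_\infty^2)\,|\widehat\Psi(\eta)|\ll(|h|_p/m)^A.
\]
If $|\eta_p|_p>1$, choose $h=1/(p\eta_p)$, so that the first factor is a positive constant. If $|\eta_p|_p\leq1$, use \eqref{eq:flat} directly. Thus, for each $p\in S$,
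\[
(1+\eta_\infty^2)\,|\widehat\Psi(\eta)|\ll m^{-A}\max(1,|\eta_p|_p)^{-A}.
\]

Write $\xi=a/b$ in lowest terms with $b>0$, so that $b=\prod_{p\in S}\max(1,|\xi/m|_p)$. Replace $A$ by $rA$ and take the geometric mean over $p\in S$. This gives $\widehat\Psi(\xi/m)\ll(bm)^{-A}(1+(a/bm)^2)^{-1}$. The sum over $a\in\ZZ$ is $O((bm)^{1-A})$, and for $A>2$ the sum over $b\geq1$ is $O(m^{1-A})$. As $A$ is arbitrary, the lemma follows.
\end{proof}

The generalized Kloosterman sum and the contribution of square discriminants are
\begin{align}
\Kl^S_{k,f}(\xi,N)&=\sum_{a\bmod kf^2}\lambda_{k,f}(a^2-4N)\,\rme_S\Bigl(\frac{a\xi}{kf^2}\Bigr),\notag\\
\Sigma(\square)&=2\sum_{N\in\cN}\ \sum_{\substack{T\in\ZZ^S\\T^2-4N=\square}}\sum_{k,f}\frac{\lambda_{k,f}(T^2-4N)}{kf}\,\theta(T,N)W_{kf^2}(T,N).\label{eq:square}
\end{align}

\begin{theorem}\label{thm:poisson}
With absolute convergence,
\begin{equation}\label{eq:poisson}
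I_\el(f^n)+\Sigma(\square)=2\sum_{N\in\cN}\sum_{k,f}\frac1{k^2f^3}\sum_{\xi\in\ZZ^S}\Kl^S_{k,f}(\xi,N)\,\widehat\Psi_{kf^2,N}\Bigl(\frac\xi{kf^2}\Bigr).
\end{equation}
\end{theorem}

\begin{proof}
Only finitely many $N$ occur and $|\Kl^S_{k,f}|\leq kf^2$, so Lemma \ref{lem:decay} gives the convergence of both sides. By Theorem \ref{thm:elliptic} and Proposition \ref{prop:afe}, the left side is
\[
2\sum_{N\in\cN}\sum_{k,f}\frac1{kf}\sum_{T\in\ZZ^S}\lambda_{k,f}(T^2-4N)\Psi_{kf^2,N}(T).
\]
Poisson summation for $\QQ\subset\AA$ holds for any continuous compactly supported function whose Fourier transform is absolutely summable over $\QQ$ \cite[Lemma 4.2.4]{Tat67}. Put $m=kf^2$, and consider the product of $\Psi_{m,N}$ on $\QQ_S$ with the function $T\mapsto\lambda_{k,f}(T^2-4N)$ on $\widehat\ZZ^S$, extended by zero. The second factor has period $m$. Its Fourier transform at a rational number therefore vanishes unless that number is $\xi/m$ with $\xi\in\ZZ^S$, and then equals
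\[
\frac1m\sum_{a\bmod m}\lambda_{k,f}(a^2-4N)\prod_{p\notin S}\rme_p\Bigl(-\frac{a\xi}m\Bigr)=\frac1m\Kl^S_{k,f}(\xi,N).
\]
By Lemma \ref{lem:decay}, Poisson summation applies and gives \eqref{eq:poisson}.
\end{proof}

\section{A Kloosterman-type series}

\begin{proposition}\label{prop:D}
For $N\in\cN$ and $\Re s>1$,
\[
\sum_{k,f}\frac{\Kl^S_{k,f}(0,N)}{k^{s+1}f^{2s+1}}=D^S(s),\qquad\text{where}\quad D^S(s):=\sigma_{-s}(n)\frac{\zeta^S(2s)}{\zeta^S(s+1)}.
\]
\end{proposition}

\begin{proof}
The mean of $\lambda_{k,f}(T^2-4N)$ over $T\in\widehat\ZZ^S$ is $\Kl^S_{k,f}(0,N)/(kf^2)$. So the left side is the mean of $L^S(s,T^2-4N)$. For almost all $T$, Lemma \ref{lem:zagier} gives
\[
L^S(s,T^2-4N)=\frac{\zeta^S(2s)}{\zeta^S(s)}\sum_{c\in\ZZ_{(S)}^{>0}}\frac{\#\{a\bmod c\mid aT\equiv a^2+N\ (c)\}}{c^s}.
\]
For $d\mid c$ there are $\varphi(c/d)$ classes $a$ with $\gcd(a,c)=d$. For each of them, the congruence has $d$ solutions $T\bmod c$ if $d\mid n$, and none otherwise. The coefficients are nonnegative, so we may average term by term. Writing $c=de$, the mean of the sum over $c$ is
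\[
\sum_{d\mid n}\frac1{d^s}\sum_{e\in\ZZ_{(S)}^{>0}}\frac{\varphi(e)}{e^{s+1}}=\sigma_{-s}(n)\frac{\zeta^S(s)}{\zeta^S(s+1)}.\qedhere
\]
\end{proof}

\section{Isolation of specific terms}\label{sec:isolation}

Fix a small $\tau\in(0,1/2)$ such that $\zeta(1+s)$ has no zero in $|s|\leq\tau$. Let $\cC_\tau$ be the upward imaginary axis, indented to the left along $|s|=\tau$. For regular $T$ put
\[
R_1(s)=\widetilde F(s)D^S(1+s)\Delta^{\vartheta s},\qquad R_2(s)=\widetilde F(s)\cG(s)D^S(s)\Delta^{(1-\vartheta)s-1/2},
\]
and define
\begin{equation}\label{eq:zero}
\Sigma(0)=2\sum_{N\in\cN}\int_{\QQ_S}\theta(T,N)\Bigl[\frac1{2\pi\rmi}\int_{(-1)}R_1(s)\rmd s+\frac1{2\pi\rmi}\int_{\cC_\tau}R_2(s)\rmd s\Bigr]\rmd T.
\end{equation}
We say that $T$ is \emph{split} if $(T_v,N)$ is split for every $v\in S$.

\begin{theorem}\label{thm:isolation}
The terms with $\xi=0$ in \eqref{eq:poisson} add up to $M_1-\frac12M_0+\Sigma(0)$, where
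\[
M_1=2\sigma_{-1}(n)\sum_{N\in\cN}\int_{\QQ_S}\theta(T,N)\rmd T,\qquad
M_0=2^{r+2}\sigma_0(n)\sum_{N\in\cN}\int_{T\ \mathrm{split}}\frac{\theta(T,N)}{\sqrt\Delta}\rmd T.
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem:decay} we may sum over $k,f$ under the integral over $T$. Apply \eqref{eq:mellin} with $a_{k,f}=\Kl^S_{k,f}(0,N)/(kf^2)$, so that $\Lambda=D^S$ by Proposition \ref{prop:D}. The terms with $\xi=0$ become
\[
2\sum_{N\in\cN}\int_{\QQ_S}\theta(T,N)\,\frac1{2\pi\rmi}\int_{(2)}(R_1(s)+R_2(s))\rmd s\rmd T.
\]
For fixed regular $T$, move the contour to $(-1)$ for $R_1$ and to $\cC_\tau$ for $R_2$. To locate the poles, write
\begin{equation}\label{eq:GD}
\cG(s)D^S(s)=\sigma_{-s}(n)\zeta(2s)\cdot\frac{\pi^{1/2-s}\Gamma(\frac{\iota+s}2)}{\Gamma(\frac{\iota+1-s}2)\zeta(1+s)}\cdot\prod_{p\in S}\Bigl(\frac{1-p^{-2s}}{1-\epsilon_pp^{-s}}\cdot\frac{1-\epsilon_pp^{s-1}}{1-p^{-s-1}}\Bigr).
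\end{equation}
The quotient $(1-p^{-2s})/(1-\epsilon_pp^{-s})$ is a polynomial in $p^{-s}$. The function $1/\zeta(1+s)$ vanishes at $0$, and is holomorphic and $O(\log^7(2+|s|))$ on $\Re s\geq0$ \cite[Chapter III]{Tit86}. Hence, on and to the right of $\cC_\tau$, the only pole of $D^S$ or of $\cG D^S$ is a simple one at $1/2$, and both grow polynomially in vertical strips. The decay of $\widetilde F$ justifies the shifts. Four residues arise.
\begin{itemize}
\item The residues of $R_1$ at $-1/2$ and of $R_2$ at $1/2$ are $\widetilde F(\mp1/2)\Delta^{-\vartheta/2}\res_{s=1/2}D^S(s)$. They cancel because $\widetilde F$ is odd.
\item The residue of $R_1$ at $0$ is $D^S(1)=\sigma_{-1}(n)$.
\item In \eqref{eq:GD}, $\sigma_{-s}(n)\zeta(2s)$ is followed by one factor for each $v\in S$. At $s=0$ that factor is $2$ if $(T_v,N)$ is split, and $0$ otherwise. As $\zeta(0)=-1/2$, the residue of $R_2$ at $0$ is $-\frac12\cdot2^{r+1}\sigma_0(n)\Delta^{-1/2}$ for split $T$, and $0$ otherwise.
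\end{itemize}
On the support of $\theta$, each residue and each shifted integral is $O(\Delta^{-\kappa})$ with $\kappa=\max(\vartheta,1/2+\tau)<1$. The roots of $T^2-4N$ are simple, so $\Delta^{-\kappa}$ is locally integrable. Since $\theta$ is bounded, we may integrate these terms separately over $T$.
\end{proof}

\section{Computing the $1$-dimensional and Eisenstein terms}

\subsection{Local computation}
Let $\pi$ be the trivial representation $\triv$ or $\xi_0$. The character of $\pi_v$ is a function $\Theta_v(T,N)$. It equals $1$ if $\pi=\triv$. If $\pi=\xi_0$, it equals $2|N/\delta|_v^{1/2}$ on split elements and $0$ on the other regular elements; see \cite[Proposition 7.6]{JL70} and \cite[Chapter X]{Kna86}. The trace of $f_v$ on $\pi_v\otimes\mu_v$ is the integral of $f_v\Theta_v\mu_v(N)$ over $\G(\QQ_v)$, taken modulo $Z_+$ if $v=\infty$. When $f_\infty$ is not compactly supported, one integrates over conjugacy classes first, as in \cite{Che25}.

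For $g=(\begin{smallmatrix}a&b\\c&d\end{smallmatrix})$ with $a,c$ fixed, $\mathrm{d}b\rmd d=|c|_v^{-1}\rmd T\rmd N$. Put $\mathrm{d}^\times N=(1-p^{-1})^{-1}\rmd N/|N|_v$. Then \eqref{eq:haar} and Proposition \ref{prop:column} show that
\begin{equation}\label{eq:weyl}
(\Tr,\det)\text{ pushes the measure }f_v(g)\rmd g\text{ forward to }|N|_v^{-1/2}\theta_v(T,N)\rmd T\rmd^\times N.
\end{equation}
At $v=\infty$, a scalar $z\in Z_+$ multiplies $N$ by $z^2$. So dividing by $Z_+$ replaces $\mathrm{d}^\times N$ by twice the counting measure on $\RR_{>0}\bs\RR^\times$.

For $p\notin S$, the function $f_p$ is spherical, so its trace on $\pi_p\otimes\mu_p$ is $0$ if $\mu_p$ is ramified. Otherwise it is $\mu_p(n)$ times the eigenvalue of $f_p$ on the spherical vector of $\pi_p$. With $e=v_p(n)$, the set $\cX_p/\G(\ZZ_p)$ is represented by the matrices $(\begin{smallmatrix}p^i&b\\0&p^{e-i}\end{smallmatrix})$ with $0\leq i\leq e$ and $b\bmod p^i$. On these the normalized spherical vector of $\xi_0$ takes the value $p^{e/2-i}$. So the eigenvalue is $p^{-e/2}\sum_{i=0}^ep^i$ for $\triv$ and $e+1$ for $\xi_0$. The products over $p\notin S$ are
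\[
a_\triv(n)=n^{1/2}\sigma_{-1}(n),\qquad a_{\xi_0}(n)=\sigma_0(n).
\]

\subsection{Global computation}

\begin{theorem}\label{thm:traces}
We have $\sum_\mu\Tr(\mu(f^n))=M_1$ and $\sum_\mu\Tr((\xi_0\otimes\mu)(f^n))=M_0$. Both sums have only finitely many nonzero terms.
\end{theorem}

\begin{proof}
Only the $\mu$ unramified outside $S$ contribute. Since $\AA^\times=\QQ^\times\times\RR_{>0}\times\prod_p\ZZ_p^\times$, restriction identifies them with the characters of $U=\prod_{p\in S}\ZZ_p^\times$, a group of volume $1$. For $N\in\QQ_S^\times$ put
\[
J(N)=\prod_{v\in S}|N_v|_v^{-1/2}\int_{\QQ_v}\theta_v(T_v,N_v)\Theta_v(T_v,N_v)\rmd T_v.
\]
The integrals converge because $\theta_v$ is bounded with compact support in $T_v$, and $|\delta_v|_v^{-1/2}$ is locally integrable.

The group $\RR_{>0}\bs\QQ_S^\times$ is the disjoint union of the cosets $NU$ with $N\in\cN$. For such $N$, the triviality of $\mu$ on $\QQ^\times$ gives $\prod_{v\in S}\mu_v(N)\prod_{p\notin S}\mu_p(n)=1$. Hence, by \eqref{eq:weyl},
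\[
\Tr((\pi\otimes\mu)(f^n))=2a_\pi(n)\sum_{N\in\cN}\int_UJ(Nu)\mu(u)\rmd^\times u,
\]
where only finitely many $N$ contribute. By Lemma \ref{lem:ram}(2) with $\alpha=0$ and the substitution $T\mapsto\beta T$, the function $J$ is invariant under multiplication by $\beta^2$ for all $\beta\in U$ near $1$. These squares fill a neighborhood of $1$, so $u\mapsto J(Nu)$ factors through a finite quotient of $U$. Orthogonality of characters now shows that the sum over $\mu$ is finite and that
\[
\sum_\mu\Tr((\pi\otimes\mu)(f^n))=2a_\pi(n)\sum_{N\in\cN}J(N).
\]
For $N\in\cN$ we have $\prod_{v\in S}|N|_v=n$, and for split $T$ we have $\prod_{v\in S}|\delta_v|_v=\Delta$. Therefore
\[
J(N)=n^{-1/2}\int_{\QQ_S}\theta(T,N)\rmd T\quad(\pi=\triv),\qquad
J(N)=2^{r+1}\int_{T\ \mathrm{split}}\frac{\theta(T,N)}{\sqrt\Delta}\rmd T\quad(\pi=\xi_0).
\]
Inserting the values of $a_\pi(n)$ gives $M_1$ and $M_0$.
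\end{proof}

\subsection{The main result}
Theorems \ref{thm:poisson}, \ref{thm:isolation} and \ref{thm:traces} together prove the precise form of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:final}
For every $\vartheta\in(0,1)$,
\[
I_\el(f^n)=\sum_\mu\Tr(\mu(f^n))-\frac12\sum_\mu\Tr((\xi_0\otimes\mu)(f^n))-\Sigma(\square)+\Sigma(0)+\Sigma(\xi\neq0).
\]
Here $\Sigma(\square)$ is \eqref{eq:square}, $\Sigma(0)$ is \eqref{eq:zero}, and $\Sigma(\xi\neq0)$ is the absolutely convergent series
\[
2\sum_{N\in\cN}\sum_{k,f}\sum_{\xi\in\ZZ^S-\{0\}}\frac{\Kl^S_{k,f}(\xi,N)}{k^2f^3}\int_{\QQ_S}\theta(T,N)\Bigl[F\Bigl(\frac{kf^2}{\Delta^\vartheta}\Bigr)+\frac{kf^2}{\sqrt\Delta}V\Bigl(\frac{kf^2}{\Delta^{1-\vartheta}}\Bigr)\Bigr]\rme_S\Bigl(\frac{-T\xi}{kf^2}\Bigr)\rmd T.
\]
\end{theorem}

These are the terms of \cite[Theorem 8.10]{Che25}. To recover the notation used there, put $N=\pm nq^\nu$ and $T=(2n^{1/2}q^{\nu/2}x,y)$ with $x\in\RR$ and $y\in\prod_i\QQ_{q_i}$. Then
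\begin{gather*}
2\rmd T=4\sqrt n\,q^{\nu/2}\rmd x\rmd y,\qquad\theta(T,N)=\theta_\infty^\pm(x)\theta_q^{\pm,\nu}(y),\qquad\Delta=4nq^\nu|x^2\mp1|_\infty|y^2\mp4nq^\nu|_q',\\
D^S(s)=\frac{\zeta(2s)}{\zeta(s+1)}\prod_{i=1}^r\frac{1-q_i^{-2s}}{1-q_i^{-s-1}}\prod_{p\mid n}\frac{1-p^{-s(v_p(n)+1)}}{1-p^{-s}},
\end{gather*}
where $\theta_q^{\pm,\nu}(y)=\prod_i\theta_{q_i}(y_i,\pm nq^\nu)$ and $|\cdot|'_q=\prod_i|\cdot|'_{q_i}$.

\begin{thebibliography}{EELKW24}

\bibitem[Alt15]{Alt15} S.~A. Altu\u{g}, \emph{Beyond endoscopy via the trace formula: 1. Poisson summation and isolation of special representations}, Compos. Math. \textbf{151} (2015), 1791--1820.

\bibitem[Che25]{Che25} Y. Cheng, \emph{Beyond endoscopy for $\GL_2$ over $\QQ$ with ramification 1: Poisson summation}, arXiv:2505.18967, version dated 25 July 2026.

\bibitem[DE26a]{DE26a} T. Deng and M. Espinosa, \emph{Beyond endoscopy for $\mathrm{GL}(3,\QQ)$: isolation of the residual spectrum via Poisson summation}, arXiv:2603.21506.

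\bibitem[DE26b]{DE26b} T. Deng and M. Espinosa, \emph{Yun's zeta function and the overorder zeta function for Gorenstein cubic orders}, arXiv:2608.22431.

\bibitem[EELKW24]{EELKW24} M. Emory, M. Espinosa Lara, D. Kundu and T.~A. Wong, \emph{Beyond endoscopy via Poisson summation for $\mathrm{GL}(2,K)$}, arXiv:2404.10139.

\bibitem[FLN10]{FLN10} E. Frenkel, R. Langlands and B.~C. Ng\^o, \emph{Formule des traces et fonctorialit\'e: le d\'ebut d'un programme}, Ann. Sci. Math. Qu\'ebec \textbf{34} (2010), 199--243.

\bibitem[Gor22]{Gor22} J. Gordon, \emph{Orbital integrals and normalizations of measures}, with an appendix by M. Koster, arXiv:2205.02391.

\bibitem[JL70]{JL70} H. Jacquet and R.~P. Langlands, \emph{Automorphic forms on $\mathrm{GL}(2)$}, Lecture Notes in Math., vol. 114, Springer, 1970.

\bibitem[JZ87]{JZ87} H. Jacquet and D. Zagier, \emph{Eisenstein series and the Selberg trace formula. II}, Trans. Amer. Math. Soc. \textbf{300} (1987), 1--48.

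\bibitem[Kna86]{Kna86} A.~W. Knapp, \emph{Representation theory of semisimple groups}, Princeton University Press, 1986.

\bibitem[Lan04]{Lan04} R.~P. Langlands, \emph{Beyond endoscopy}, Contributions to automorphic forms, geometry, and number theory, Johns Hopkins Univ. Press, 2004, pp.~611--697.

\bibitem[Lee26]{Lee26} Y. Lee, \emph{Beyond endoscopy for $\mathrm{GL}_3(\QQ)$: functional equation for the $L$-function of a cubic order}, arXiv:2607.03083.

\bibitem[Sar01]{Sar01} P. Sarnak, \emph{Comments on Robert Langlands' lecture ``Endoscopy and Beyond''}, 2001.

\bibitem[She79]{She79} D. Shelstad, \emph{Orbital integrals for $\mathrm{GL}_2(\RR)$}, Proc. Sympos. Pure Math., vol. 33, Part 1, Amer. Math. Soc., 1979, pp.~107--110.

\bibitem[SY13]{SY13} K. Soundararajan and M.~P. Young, \emph{The prime geodesic theorem}, J. Reine Angew. Math. \textbf{676} (2013), 105--120.

\bibitem[Tat67]{Tat67} J.~T. Tate, \emph{Fourier analysis in number fields and Hecke's zeta-functions}, Algebraic Number Theory, Academic Press, 1967, pp.~305--347.

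\bibitem[Tit86]{Tit86} E.~C. Titchmarsh, \emph{The theory of the Riemann zeta-function}, second ed., Oxford University Press, 1986.

\bibitem[War26]{War26} P.~P. Warade, \emph{Jacquet--Zagier treatment of the beyond endoscopy trace formula for $\mathrm{GL}_2$}, arXiv:2609.01990.

\bibitem[Won25]{Won25} T.~A. Wong, \emph{A note on Poisson summation for $\mathrm{GL}(2)$}, arXiv:2510.02273.

\bibitem[Zag77]{Zag77} D. Zagier, \emph{Modular forms whose Fourier coefficients involve zeta-functions of quadratic fields}, Modular functions of one variable VI, Lecture Notes in Math., vol. 627, Springer, 1977, pp.~105--169.

\end{thebibliography}

\end{document}
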